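\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\cN{\mathcal N}
\def\eps{\varepsilon}
\def\hnv{h_{\mathsf{nv}}}

\begin{document}
\title{Asymptotic pairs in topological actions of arbitrary countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the characterization of entropy zero by asymptotic pairs beyond amenable groups. Orders are replaced by stationary walks on the group, and entropy by naive entropy. For every countably infinite group $G$, an action of positive naive entropy (in particular, of positive sofic entropy) has an asymptotic pair along almost every path of every transient stationary walk. Conversely, an action of naive entropy zero admits an injective walk and an extension with no asymptotic pair lying over the path. For a large class of nonamenable groups, which includes the free groups, all acylindrically hyperbolic groups and $SL_d(\Z)$ for $d\ge2$, we remove the restriction on the pairs: an action has naive entropy zero if and only if it is a factor of an action which has no asymptotic pairs at all along almost every path of some injective stationary walk.
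\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a homeomorphism of a compact metric space $(X,d)$. Distinct points $x,x'$ form an \emph{asymptotic pair} when $d(T^nx,T^nx')\to0$ as $n\to+\infty$. Such pairs detect entropy in the following sense.

\begin{thm}[Blanchard--Host--Ruette \cite{BHR}, Downarowicz--Lacroix \cite{DL}]\label{classic}
The system $(X,T)$ has topological entropy zero if and only if it is a factor of a system with no asymptotic pairs.
\end{thm}

To state such a theorem for a group other than $\Z$, one has to say what the future is. For orderable amenable groups, asymptotic pairs in positive entropy actions were found by Huang, Xu and Yi \cite{HXY} and by Bu\l atek, Kami\'nski and Szyma\'nski \cite{BKS}. Downarowicz and Wi\c ecek \cite{DW} treated both directions for all countable amenable groups. They used \emph{multiorders} \cite{DOWZ}, that is, invariant random orders of type $\Z$. Their construction excludes asymptotic pairs whose two points lie over the same order, while their final characterization is stated for all pairs. We keep these two properties apart, and we use neither result.

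Multiorders exist only on amenable groups. For other groups it is known that Li--Yorke chaos follows from positive naive entropy \cite{LR}; see \cite{Liu} for chaos along prescribed sequences. On the other hand, asking for convergence along the whole group is too much: a subshift of finite type over a free group may have positive sofic entropy and no such pair \cite{BGL}. We know of no earlier analog of Theorem~\ref{classic} for a nonamenable group.

We obtain one by dropping the requirement that the order visit every element. What remains of a multiorder is a \emph{stationary walk}, a random path in $G$ with stationary increments. The invariant detected by asymptotic pairs along walks turns out to be the \emph{naive entropy} of Bowen and Burton \cite{Bu}, which for amenable groups is the usual entropy. The main result is Theorem~\ref{main}. It has three parts.
\begin{itemize}
\item For every countably infinite group, positive naive entropy forces asymptotic pairs along almost every path of every transient walk.
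\item For every countably infinite group, this characterizes positive naive entropy, if one considers extensions and pairs lying over the path.
\item For the groups which we call \emph{almost freely contracting}, the characterization holds with no restriction on the pairs, exactly as in Theorem~\ref{classic}. These include all acylindrically hyperbolic groups and all countable Zariski dense subgroups of $SL_d(\mathbb R)$, $d\ge2$. For zero-dimensional actions it suffices that $G$ have such a quotient.
\end{itemize}
We do not know whether the third part holds for all groups (see Remark~\ref{open}).

The third part needs a new construction. The extension must repeat the present in the future of a path about which it has no information. So it must store a code word for every translate of a long block, and all these translates overlap. There are no F\o lner tilings to organize the storage. Instead we let a boundary action give each translate its own storage sites, of which only a bounded number are lost. An error-correcting code makes up for the loss. The same contraction shows that the boundary adds no entropy.

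Section~\ref{s2} introduces naive entropy and stationary walks. In Section~\ref{s3} we prove that asymptotic pairs exist. Section~\ref{s4} deals with contracting groups and reduces the problem to zero-dimensional actions. In Section~\ref{s5} we build the extensions and state the characterization.

\section{Naive entropy and stationary walks}\label{s2}
Throughout, $G$ is a countably infinite group with unit $e$, and logarithms are to base $2$. A \emph{topological action} $(X,G)$ is an action by homeomorphisms on a nonempty compact metric space. Some auxiliary spaces will be compact Hausdorff but not metrizable. On $K^G$ the group acts by $(gu)(h)=u(hg)$.

\subsection{Naive entropy}
For a finite open cover $\U$ and a finite set $F\subset G$, let $\U^F=\bigvee_{g\in F}g^{-1}\U$. Let $\cN(\U)$ be the least size of a subcover. Then
\[
\cN(\U^{Fg})=\cN(\U^F),\qquad \cN\bigl((\U^W)^F\bigr)=\cN(\U^{WF}).
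\]
\begin{defn}
The \emph{naive entropy} of a cover and of an action are
\[
\hnv(\U)=\inf_F\frac{\log\cN(\U^F)}{|F|},\qquad \hnv(X,G)=\sup_\U\hnv(\U),
\]
where $F$ ranges over all nonempty finite subsets of $G$.
\end{defn}
If $G$ is amenable, then $\hnv(X,G)$ is the topological entropy \cite{DFR}. If $G$ is sofic, then positive sofic entropy implies $\hnv(X,G)>0$ \cite{Bu}.

Let $W\subset G$ be finite and nonempty. A set $A$ is \emph{$W$-separated} if the sets $Wa$, $a\in A$, are pairwise disjoint. A maximal $W$-separated subset $A$ of a finite set $F$ satisfies $F\subset W^{-1}WA$. Hence
\begin{equation}\label{thin}
|A|\ge |F|/|W|^2.
\end{equation}

\begin{lem}\label{separated}
Let $\U$ be a finite open cover of a compact Hausdorff $G$-space, with $\hnv(\U)=0$. For every $W$ and $\eps>0$ there are arbitrarily large finite $W$-separated sets $A\ni e$ with $\log\cN(\U^A)\le\eps|A|$.
\end{lem}
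\begin{proof}
Choose $F$ with $\log\cN(\U^F)\le\eps|F|/|W|^2$. A disjoint union of right translates of $F$ satisfies the same inequality, so $F$ may be arbitrarily large. Take a maximal $W$-separated subset of $F$, use \eqref{thin}, and translate it on the right so that it contains $e$.
\end{proof}

\subsection{Stationary walks}
\begin{defn}
A \emph{stationary walk} on $G$ consists of an invertible probability preserving system $(\Gamma,\nu,S)$ on a standard Borel space and a Borel map $\alpha:\Gamma\to G$. The \emph{path} of $t\in\Gamma$ is given by
\[
\gamma_0(t)=e,\qquad\gamma_{i+1}(t)=\alpha(S^it)\gamma_i(t)\quad(i\in\Z).
\]
The walk is \emph{transient} if almost every path returns to $e$ at only finitely many positive times. It is \emph{injective} if almost every path is injective.
\end{defn}
Paths satisfy $\gamma_{i+k}(t)=\gamma_i(S^kt)\gamma_k(t)$. A multiorder is a walk whose paths are bijections: take for $S$ the successor map and for $\alpha$ the successor of $e$. Random walks with independent increments are stationary walks too. On a nonamenable group they are transient whenever the increments generate the group.

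\begin{defn}
Distinct points $y,y'$ of a topological action form a \emph{$t$-asymptotic pair} if
\[
\lim_{i\to+\infty}d(\gamma_i(t)y,\gamma_i(t)y')=0.
\]
\end{defn}

The next notion plays the role of the fibers over the orders in \cite{DW}.
\begin{defn}
Fix a stationary walk and an extension $\pi:(Y,G)\to(X,G)$. A \emph{stationary family} is a Borel set $\E\subset\Gamma\times Y$ with compact sections $Y_t$ such that, for almost every $t$,
\[
\pi(Y_t)=X\qquad\text{and}\qquad\alpha(t)Y_t=Y_{St}.
\]
A pair \emph{lies over the path} of $t$ if both of its points belong to $Y_t$.
\end{defn}
The constant family $Y_t=Y$ is stationary. For this family every pair lies over every path.

\subsection{Odometric walks}\label{odo}
The walks which we construct are of the familiar rank-one kind. Let $F_1,F_2,\dots$ be finite subsets of $G$, each containing $e$ and at least one other element. Give each of them a linear order. Put $W_0=\{e\}$ and $W_n=W_{n-1}F_n$, and assume that $F_n$ is $W_{n-1}$-separated. Then multiplication is a bijection from $F_1\times\dots\times F_n$ onto $W_n$.

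Let $\Gamma\subset\prod_nF_n$ consist of the sequences $t$ with infinitely many nonminimal digits and infinitely many nonmaximal digits. Let $\nu$ be the product of the uniform measures, and let $S$ be the adding machine. If $t,t'\in\Gamma$ differ in finitely many digits, then $t'=S^it$ for some $i$. Here $i>0$ exactly when $t'$ is the larger at the last digit where they differ.

Write $w_n(t)=t_1t_2\cdots t_n$ and set
\begin{equation}\label{path}
\gamma_i(t)=w_n(S^it)\,w_n(t)^{-1},
\end{equation}
where $n$ is any index beyond which $t$ and $S^it$ agree. The result does not depend on $n$. These are the paths of a stationary walk with $\alpha=\gamma_1$. The walk is injective, because $w_n(t)$ determines $t_1,\dots,t_n$. We call it the \emph{odometric walk} of $(F_n)$.

For given $t$ and $n$, the time axis splits into \emph{$n$-blocks}. These are the intervals of length $|W_n|$ on which the digits of $S^it$ beyond the $n$th stay constant. On each $n$-block the path runs through a right translate of $W_n$, always in the same order.

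\section{Asymptotic pairs in actions of positive naive entropy}\label{s3}
Fix a stationary walk and a stationary family $\E$. The skew product $T(t,y)=(St,\alpha(t)y)$ acts on $\E$. Let $\B$ be the $\sigma$-algebra generated by $t$. Let $s_n(t,\delta)$ be the largest size of a subset of $Y_t$ which is $\delta$-separated in the metric $\max_{0\le i<n}d(\gamma_i(t)y,\gamma_i(t)y')$. We need the variational principle for random bundle transformations.

\begin{thm}[\cite{Ki}]\label{vp}
If $\nu$ is ergodic, then
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\int\log s_n(t,\delta)\,d\nu(t)=\sup_\mu h_\mu(T|\B),
\]
where $\mu$ ranges over the $T$-invariant probability measures on $\E$ which project to $\nu$.
\end{thm}

Given such a measure $\mu$, write $H'$ and $h'$ for Shannon entropy and dynamical entropy conditioned on $\B$. For a partition $\A$, put $\A^{[a,b)}=\bigvee_{a\le i<b}T^{-i}\A$. The following lemma is a form of the relative Pinsker formula. We use it as in \cite{BHR} and \cite{Zh}.

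\begin{lem}\label{pinsker}
Let $\P,\A,\Q$ be finite measurable partitions of $\E$, with $\A$ finer than $\P$. Then
\[
\lim_{k\to\infty}H'\bigl(\P\,|\,\A^{[1,\infty)}\vee\Q^{[k,\infty)}\bigr)=H'\bigl(\P\,|\,\A^{[1,\infty)}\bigr).
\]
\end{lem}
\begin{proof}
We may assume that $\Q$ refines $\A$. Put $\F_k=\A^{[1,\infty)}\vee\Q^{[k,\infty)}$ and $a_k=H'(\A|\F_k)$. The sequence $a_k$ is nondecreasing and bounded by $h'(\A)=H'(\A|\A^{[1,\infty)})$. By the chain rule,
\begin{align*}
\sum_{k=1}^na_k&=H'\bigl(\A^{[0,n)}|\Q^{[n,\infty)}\bigr)\\
&\ge H'\bigl(\Q^{[0,n)}|\Q^{[n,\infty)}\bigr)-H'\bigl(\Q^{[0,n)}|\A^{[0,n)}\bigr)\\
&=nh'(\Q)-H'(\Q^{[0,n)})+H'(\A^{[0,n)})=nh'(\A)+o(n).
\end{align*}
Thus $a_k\to h'(\A)$. Now $a_k=H'(\P|\F_k)+H'(\A|\P\vee\F_k)$. Each summand is at most the corresponding summand with $\A^{[1,\infty)}$ in place of $\F_k$, so each converges to it.
\end{proof}

\begin{thm}\label{exist}
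Let $\hnv(X,G)>0$. Take any transient stationary walk, any extension $\pi:Y\to X$ and any stationary family $(Y_t)$. Then $Y_t$ contains a $t$-asymptotic pair for almost every $t$. In particular, $X$ contains a $t$-asymptotic pair for almost every $t$.
\end{thm}
\begin{proof}
The set of $t$ for which $Y_t$ contains a $t$-asymptotic pair is analytic, and it is $S$-invariant modulo a null set. By ergodic decomposition, it suffices to assume that $\nu$ is ergodic and to show that this set has positive measure.

Let $E=\{t:\gamma_i(t)\ne e\text{ for all }i\ge1\}$. If $k\ge0$ is the last time at which the path of $t$ visits $e$, then $S^kt\in E$. Hence $\nu(E)>0$. The elements $\gamma_i(t)$ with $S^it\in E$ are distinct. So the range $D_n(t)=\{\gamma_i(t):0\le i<n\}$ satisfies $\int|D_n|\,d\nu\ge n\nu(E)$.

Choose a cover $\U$ of $X$ with $\hnv(\U)>0$. Choose $\delta>0$ such that every closed $\delta$-ball in $Y$ lies in a member of $\pi^{-1}\U$. A maximal separated subset of $Y_t$ is spanning, and $\pi(Y_t)=X$. Therefore
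\[
\log s_n(t,\delta)\ge\log\cN(\U^{D_n(t)})\ge\hnv(\U)\,|D_n(t)|.
\]
By Theorem~\ref{vp} there are an invariant measure $\mu$, a finite partition $\P_1$ of $\E$ and $\eta>0$ such that $H'(\P_1|\P_1^{[1,\infty)})>\eta$.

Let $\P_2,\P_3,\dots$ be finite Borel partitions of $Y$ with diameters tending to zero, lifted to $\E$. Put $\A_1=\P_1$ and $k_1=1$. By Lemma~\ref{pinsker} we can choose $k_2,k_3,\dots$ in turn so that the partitions $\A_j=\A_{j-1}\vee T^{-(k_j-1)}\P_j$ satisfy $H'(\P_1|\A_j^{[1,\infty)})>\eta$. By martingale convergence,
\[
H(\P_1|\F)\ge\eta,\qquad\text{where }\F=\B\vee\bigvee_{j\ge1}\P_j^{[k_j,\infty)}.
\]
The $\sigma$-algebra $\F$ is countably generated. The relatively independent self-joining of $\mu$ over $\F$ gives positive mass to pairs which lie in one atom of $\F$ and in different cells of $\P_1$. Such a pair has the form $(t,y),(t,y')$ with $y\neq y'$ in $Y_t$. For $j\ge2$ and $i\ge k_j$, the points $\gamma_i(t)y$ and $\gamma_i(t)y'$ share a cell of $\P_j$. So $y,y'$ are $t$-asymptotic. The joining projects to $\nu$, hence this happens for a set of $t$ of positive measure.
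\end{proof}

\begin{cor}
Let $(X,G)$ be an action of a sofic group, with positive topological sofic entropy. Then $X$ has an asymptotic pair along almost every path of every transient random walk on $G$.
\end{cor}

\section{Contracting groups and zero-dimensional extensions}\label{s4}
\subsection{Contracting groups}
The following condition belongs to the same circle of ideas as the $n$-filling actions of \cite{JR} and the paradoxical towers of \cite{GGKN}.

\begin{defn}\label{contr}
The group $G$ is \emph{contracting} if it acts by homeomorphisms on a nonempty Hausdorff space $B$ without isolated points, and there is $m\in\N$ with the following property. For any nonempty open sets $U_1,\dots,U_r\subset B$, with $r$ arbitrary, there are $g_1,\dots,g_r\in G$ such that
\begin{equation}\label{allbut}
|\{i:g_ib\notin U_i\}|\le m\qquad\text{for every }b\in B.
\end{equation}
It is \emph{almost freely contracting} if, in addition, the kernel $\Phi$ of this action is finite and every $g\notin\Phi$ has a nowhere dense set of fixed points.
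\end{defn}
A group with a contracting quotient is contracting.

\begin{exa}\label{examples}
Let $G$ act on a Hausdorff space $M$. Suppose that there are $g\in G$, a fixed point $p$ of $g$ and a closed set $H\subset M$ such that:
\begin{enumerate}[(i)]
\item $g^n\to p$ uniformly outside every neighborhood of $H$;
\item $Gp\not\subset H\cup\{p\}$;
\item for every $r$ there are $h_1,\dots,h_r\in G$ and neighborhoods of the sets $h_i^{-1}H$ such that no point lies in more than $m$ of these neighborhoods.
\end{enumerate}
By (i) and (ii), $B=\overline{Gp}$ has no isolated points. Given $U_1,\dots,U_r$, choose $u_i\in G$ with $u_ip\in U_i$. For large $n$, the elements $g_i=u_ig^nh_i$ satisfy \eqref{allbut}. This applies in two standard situations.

(a) Let $G$ act on a Gromov hyperbolic space with two independent loxodromic elements. Let $M$ be the Gromov boundary, and let $p$ and $H$ be the attracting and repelling points of a loxodromic element. Then $m=1$. An acylindrically hyperbolic group has such an action with $\Phi$ finite and $G/\Phi$ acting topologically freely on the limit set \cite{AD}. So it is almost freely contracting.

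(b) Let $G\subset GL_d(k)$, where $d\ge2$ and $k$ is a local field. Suppose that $G$ is strongly irreducible and contains a proximal element $g$. Let $M$ be the projective space, and let $p$ and $H$ be the attracting point and the repelling hyperplane of $g$. No orbit in $M$ or in its dual lies in a finite union of proper subspaces. This gives (ii). It also gives arbitrarily many translates of $H$ in general position, so (iii) holds with $m=d-1$.

If an element fixes a nonempty open subset of $B$ pointwise, then by \eqref{allbut} finitely many translates of its eigenspaces cover $B$. So this element is scalar. Thus $G$ is almost freely contracting when it contains only finitely many scalars. By \cite{GM}, this covers all countable Zariski dense subgroups of $SL_d(\mathbb R)$.
\end{exa}

For a contracting group, let $Z$ be the Stone space of the Boolean algebra of regular open subsets of $B$. It is a compact zero-dimensional $G$-space without isolated points. In particular, its nonempty clopen subsets are uncountable. Condition \eqref{allbut} says that any $m+1$ of the sets $g_i^{-1}U_i$ cover $B$. Hence it passes to clopen subsets of $Z$, with the same $m$.

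\begin{lem}\label{slots}
Let $O\subset Z$ be nonempty and clopen, let $W,D\subset G$ be finite with $W\ne\varnothing$, and let $r\in\N$. There are pairwise disjoint clopen sets $U_1,\dots,U_r$, whose union is a proper subset of $O$, and distinct elements $g_1,\dots,g_r\notin D$, forming a $W$-separated set, such that
\[
|\{i:g_iz\notin U_i\}|\le m\qquad\text{for every }z\in Z.
\]
\end{lem}
\begin{proof}
Apply \eqref{allbut} to $r'$ disjoint nonempty clopen subsets of $O$. For a fixed $z$, the elements $g_i$ with $g_iz\in U_i$ are distinct, and there are at least $r'-m$ of them. If $r'>r|W|^2+m+|D|$, then by \eqref{thin} we can keep $r$ of them which avoid $D$ and form a $W$-separated set. The bound on the exceptional indices passes to subfamilies.
\end{proof}

The next lemma says that what happens outside one open subset of $Z$ contributes no naive entropy.

\begin{lem}\label{low}
Let $\hnv(X,G)=0$. Let $\Omega'$ be a compact Hausdorff $G$-space with continuous equivariant maps $x:\Omega'\to X$ and $z:\Omega'\to Z$. Let $\Q$ and $\P$ be finite clopen partitions of $\Omega'$ and $X$. Suppose that, for some nonempty clopen $O\subset Z$, the $\Q$-cell of a point with $z\in O$ is a function of the $\P$-cell of $x$. Then $\hnv(\Q)=0$.
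\end{lem}
\begin{proof}
Take $C=\{g_1,\dots,g_r\}$ from Lemma~\ref{slots}, applied to $O$. By Lemma~\ref{separated}, there is a $C$-separated set $A$ with $\log\cN(\P^{CA})\le|A|$. The $\Q$-name of a point on $CA$ is determined by two things. One is the $\P$-name of $x$ on $CA$. The other is, for each $a\in A$, the list of the at most $m$ indices $i$ with $g_iaz\notin O$, together with the $\Q$-cells at the places $g_ia$. Since $|CA|=r|A|$,
\[
\frac{\log\cN(\Q^{CA})}{|CA|}\le\frac{1+m\log(1+r|\Q|)}{r}.
\]
Now let $r\to\infty$.
\end{proof}

\subsection{Zero-dimensional extensions}
We cut $X$ along thresholds which depend on $z\in Z$. Perturbing a function to control its level sets is the method used for the small boundary property in \cite{Lin}. Here contraction takes the place of Rokhlin towers.

\begin{thm}\label{zerodim}
Let $G$ be almost freely contracting. Every topological action $(X,G)$ of naive entropy zero has a zero-dimensional metrizable extension of naive entropy zero.
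\end{thm}
\begin{proof}
Let $(f_j)$ be dense in $C(X,\mathbb R)$. Let $\Theta$ be the space of sequences $\theta=(\theta_j)$ of continuous functions $Z\to[-1,1]$. With the product of the uniform topologies, $\Theta$ is completely metrizable. For $\theta\in\Theta$, consider the triples $(x,z,s)$ with $s\in\{-1,1\}^{\N\times G}$ and
\begin{equation}\label{sign}
s_j(g)\bigl(f_j(gx)+\theta_j(gz)\bigr)\ge0\qquad\text{for all }j\text{ and }g.
\end{equation}
They form a compact invariant set which projects onto $X$. Let $X_\theta$ be its projection to the coordinate $s$. If $x\ne x'$, then $f_j(x)<-1$ and $f_j(x')>1$ for some $j$. So $s$ determines $x$, and $X_\theta$ is a zero-dimensional metrizable extension of $X$.

Fix $J\in\N$, a nonempty finite set $L\subset G$ and $\eps>0$. Let $\Theta(J,L,\eps)$ be the set of $\theta$ for which, for some nonempty finite $F$, fewer than $2^{\eps|F|}$ patterns on $[1,J]\times LF$ occur in $X_\theta$. We will show that this set is open and dense. The Baire theorem then gives a $\theta$ lying in all these sets (with $\eps$ rational), and for it $\hnv(X_\theta,G)=0$.

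If a finite pattern does not occur in $X_\theta$, then at each $(x,z)$ one of its finitely many inequalities \eqref{sign} fails. By compactness this persists for nearby $\theta$. This proves openness.

To prove density, fix $\theta$ and $0<\eta<1$. Choose $\delta>0$ with
\[
\bigl(1+2^{|\Phi|}|\Phi|\delta/\eta\bigr)^{J|L|}\le2^{\eps/4}.
\]
Let $\V$ be a finite open cover of $X$ on whose members each function $x\mapsto f_j(\ell x)$, with $j\le J$ and $\ell\in L$, oscillates by at most $\delta$. Choose $A$ with $\log\cN(\V^A)\le\eps|A|/4$.

By almost freeness, some $b\in B$ satisfies $gb\ne g'b$ whenever $g,g'\in LA$ lie in different cosets of $\Phi$. A small neighborhood of $b$ gives a nonempty clopen set $O\subset Z$ with $gO\cap g'O=\varnothing$ for all such $g,g'$. Within one coset the sets $gO$ coincide. Shrink $O$ so that each set $\theta_j(gO)$, with $j\le J$ and $g\in LA$, lies in an interval of length $\eta$ inside $[-1,1]$.

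For each $j\le J$ and each coset $g\Phi$ which meets $LA$, pick a number $\kappa_{j,g\Phi}$ uniformly in the corresponding interval, all independently. Call a pattern $s$ on $[1,J]\times LA$ \emph{admissible} if some $x\in X$ satisfies
\[
s_j(g)\bigl(f_j(gx)+\kappa_{j,g\Phi}\bigr)\ge0\qquad(j\le J,\ g\in LA).
\]
Let $x$ range over one member of $\V^A$. Then each $f_j(gx)$ stays in a fixed closed interval of length $\delta$. For a given $j$ and a given coset, the signs are thus determined unless $-\kappa_{j,g\Phi}$ falls into one of at most $|\Phi|$ such intervals. This has probability at most $|\Phi|\delta/\eta$, and it leaves at most $2^{|\Phi|}$ choices. By independence, the expected number of admissible patterns is at most
\[
\cN(\V^A)\bigl(1+2^{|\Phi|}|\Phi|\delta/\eta\bigr)^{J|L||A|}\le2^{\eps|A|/2}.
\]
Fix numbers $\kappa_{j,g\Phi}$ for which this bound holds. Define $\theta'$ by resetting $\theta_j$ to $\kappa_{j,g\Phi}$ on $gO$, for $j\le J$ and $g\in LA$. Then $\|\theta'_j-\theta_j\|\le\eta$ for all $j$.

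Apply Lemma~\ref{slots} to $O$ to get an $A$-separated set $C$ with $r$ elements, and put $F=AC$. Let $(x,z,s)$ satisfy \eqref{sign} for $\theta'$. For all but at most $m$ elements $c\in C$ we have $cz\in O$, and then $cs$ is admissible on $[1,J]\times LA$. So the logarithm of the number of patterns of $X_{\theta'}$ on $[1,J]\times LF$ is at most
\[
\tfrac12\eps r|A|+mJ|L||A|+m\log(r+1).
\]
For large $r$ this is less than $\eps r|A|=\eps|F|$. Hence $\theta'\in\Theta(J,L,\eps)$.
\end{proof}

\section{Extensions with no asymptotic pairs of actions of naive entropy zero}\label{s5}
We first treat pairs lying over the path, for an arbitrary group. This case reduces to Theorem~\ref{classic}.

\begin{thm}\label{overpath}
Let $\hnv(X,G)=0$. There are an injective stationary walk, an extension $(Y,G)$ of $(X,G)$ and a stationary family $(Y_t)$ such that no $Y_t$ contains a $t$-asymptotic pair.
\end{thm}
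\begin{proof}
Let $\U_n$ be a finite open cover of $X$ by sets of diameter less than $1/n$. Apply Lemma~\ref{separated} to $\U_n^{W_{n-1}}$ to choose, in turn, $W_{n-1}$-separated sets $F_n\ni e$ with $|F_n|\ge2$ and
\[
\log\cN(\U_n^{W_n})\le|F_n|.
\]
Take the odometric walk of $(F_n)$. Let $\hat X\subset X^\Z$ be the closure of the set of all sequences $(\gamma_i(t)x)_{i\in\Z}$, where $t\in\Gamma$ and $x\in X$. It is shift invariant.

A time interval of length $\ell$ meets at most $\ell/|W_n|+2$ of the $n$-blocks, and these blocks can be placed in $|W_n|$ ways. Hence the projection of $\hat X$ to this interval is covered by at most
\[
|W_n|\,2^{|F_n|(\ell/|W_n|+2)}
\]
sets of diameter at most $1/n$ in the maximum metric. The exponential growth rate in $\ell$ is $1/|W_{n-1}|\le2^{1-n}$. As $n$ is arbitrary, the shift on $\hat X$ has entropy zero. Theorem~\ref{classic} gives an extension $\rho:(\hat Y,\hat T)\to\hat X$ with no asymptotic pairs.

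Let $Y=X\times(\hat Y\sqcup\{*\})^G$. Let $Y_t$ consist of the points $(x,u)$ such that $v=u(e)$ belongs to $\hat Y$ and
\[
\rho(v)=(\gamma_i(t)x)_{i\in\Z},\qquad u(\gamma_i(t))=\hat T^iv\quad(i\in\Z),\qquad u=*\text{ off the path}.
\]
These conditions are Borel in $(t,x,u)$ and closed in $(x,u)$. They can be met for every $x$, since $\rho$ is onto and the path is injective. The identity $\gamma_{i+1}(t)=\gamma_i(St)\alpha(t)$ gives $\alpha(t)Y_t=Y_{St}$. So the family is stationary.

A point of $Y_t$ is determined by $v$, and $(\gamma_i(t)u)(e)=\hat T^iv$. Thus a $t$-asymptotic pair in $Y_t$ would give an asymptotic pair in $\hat Y$.
\end{proof}

In that proof the extension is told which path will be taken. To exclude all asymptotic pairs we must do without this information. As in \cite{DL} and \cite{DW}, we add infinitely many binary floors, each of which records what lies below it. Paradoxical sets have been used to store data in the shift embedding theorem of \cite{Na}.

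From now until Theorem~\ref{allpairs}, $G$ is contracting and $X$ is zero-dimensional, with $\hnv(X,G)=0$. Fix a refining sequence $(\P_n)$ of finite clopen partitions of $X$ with diameters tending to zero. Put
\[
\Omega=X\times Z\times\{0,1\}^{\N\times G}.
\]
We write its points as $\omega=(x,z,y)$, and we call $y_j\in\{0,1\}^G$ the $j$th \emph{floor}.

\begin{defn}
A \emph{rule} $(R,\phi)$ consists of a nonempty clopen set $R\subset Z$ and continuous functions
\[
\phi_j:\{\omega\in\Omega:z\notin R\}\to\{0,1\}\qquad(j\in\N),
\]
such that $\phi_j$ depends only on $x$, $z$ and the floors $y_i$ with $i<j$. The rule defines the set
\[
\Omega(R,\phi)=\{\omega:\ y_j(g)=\phi_j(g\omega)\text{ for all $j$ and all $g$ with }gz\notin R\}.
\]
A rule $(R',\phi')$ \emph{prolongs} $(R,\phi)$ if $R'\subset R$ and each $\phi'_j$ extends $\phi_j$.
\end{defn}
The sites $g$ with $gz\in R$ are kept for later use. The set $\Omega(R,\phi)$ is closed and invariant, and prolonging the rule can only make it smaller. It projects onto $X\times Z$, because the floors can be filled in one after another.

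\begin{lem}\label{shrink}
Let $\Q$ be a finite clopen partition of $\Omega$. Every rule $(R,\phi)$ has a prolongation $(R',\phi')$ such that $\hnv(\Q)=0$ on $\Omega(R',\phi')$.
\end{lem}
\begin{proof}
Fix $z_0\in Z$. Since $R$ is uncountable, there is a point $z_1\in R\setminus Gz_0$. For each clopen set $R'$ with $z_1\in R'\subset R$, prolong the rule by the value $0$ over $R\setminus R'$. Denote the resulting subset of $\Omega$ by $\Omega_{R'}$.

For a clopen set $O\ni z_0$ and $n\in\N$, let $K(R',O,n)$ be the set of pairs $(\omega,\omega')\in\Omega_{R'}^2$ such that
\[
z,z'\in O,\qquad\P_n(x)=\P_n(x'),\qquad\Q(\omega)\ne\Q(\omega').
\]
These sets are compact, and they form a downward directed family.

Suppose that a pair belongs to all of them. Then $z=z'=z_0$ and $x=x'$. If $gz_0\in R$, then $gz_0\in R\setminus R'$ for some $R'$, so $y_j(g)=y'_j(g)=0$ for all $j$. At the remaining sites the floors are given by $\phi$. Induction on $j$ now shows that $y=y'$, which contradicts $\Q(\omega)\ne\Q(\omega')$.

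So some $K(R',O,n)$ is empty. Lemma~\ref{low} then applies to $\Omega_{R'}$, with $O$ and $\P_n$.
\end{proof}

\begin{thm}\label{allpairs}
Let $G$ be contracting, and let $(X,G)$ be a zero-dimensional topological action with $\hnv(X,G)=0$. There are an injective stationary walk and a zero-dimensional metrizable extension $(Y,G)$ of $(X,G)$ such that, for almost every $t$, the space $Y$ contains no $t$-asymptotic pair.
\end{thm}
\begin{proof}
Let $L_n$ be finite sets increasing to $G$. For $1\le j\le n$, let $\Q_{n,j}$ be the partition of $\Omega$ according to $\P_n(x)$ and the symbols $y_i(g)$ with $i<j$ and $g\in L_n$. We construct successive prolongations $(R_n,\phi^n)$ of a rule, together with the sets $F_n$ of an odometric walk. Write $\Omega_n=\Omega(R_n,\phi^n)$. We start with $R_0=Z$ and $W_0=\{e\}$.

\smallskip
\emph{Step $n$: the block.} By Lemma~\ref{shrink}, prolong $(R_{n-1},\phi^{n-1})$ to a rule $(R',\phi')$ such that $\Q_{n,n}^{W_{n-1}}$ has naive entropy zero on $\Omega'=\Omega(R',\phi')$. By Lemma~\ref{separated}, there is a $W_{n-1}$-separated set $A_n\ni e$ such that at most $2^{|A_n|}$ cells of $\Q_{n,n}^{W_{n-1}A_n}$ meet $\Omega'$. The same bound holds for the coarser partitions $\Q_{n,j}^{W_{n-1}A_n}$.

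\smallskip
\emph{Step $n$: the code.} Put $r=(2m+1)|A_n|$. For each $j\le n$, assign distinct binary words of length $|A_n|$ to the cells of $\Q_{n,j}^{W_{n-1}A_n}$ which meet $\Omega'$. Assign arbitrary words of this length to the other cells. Repeat every letter $2m+1$ times. This defines a continuous map
\[
c_j:\Omega\to\{0,1\}^r
\]
which depends only on $x$ and on the floors below $j$. Points of $\Omega'$ in different cells receive words at Hamming distance at least $2m+1$.

\smallskip
\emph{Step $n$: the storage.} Apply Lemma~\ref{slots} with this $r$ and with
\[
O=R',\qquad W=W_{n-1},\qquad D=W_{n-1}^{-1}W_{n-1}A_n.
\]
It gives sets $U_1,\dots,U_r$ and elements $g_1,\dots,g_r$. Put $R_n=R'\setminus\bigcup_iU_i$, a nonempty clopen set. Prolong $\phi'$ to $\phi^n$ by setting, for $z\in U_i$,
\[
\phi^n_j(\omega)=\begin{cases}c_j(g_i^{-1}\omega)_i&\text{if }j\le n,\\0&\text{if }j>n.\end{cases}
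\]
This is a rule, because the sets $U_i$ are disjoint and clopen. Let $F_n=A_n\cup\{g_1,\dots,g_r\}$, ordered so that the elements of $A_n$ come first. By the choice of $D$, this set is $W_{n-1}$-separated.

Let $\omega\in\Omega_n$ and $j\le n$. Whenever $g_iz\in U_i$, we have $y_j(g_i)=\phi^n_j(g_i\omega)=c_j(\omega)_i$. So the word $(y_j(g_i))_{i\le r}$ differs from $c_j(\omega)$ in at most $m$ places, whatever $z$ is. Since $\Omega_n\subset\Omega'$, we obtain the following.
\begin{equation}\label{detect}
\parbox{0.8\textwidth}{If $j\le n$ and $\omega,\omega'\in\Omega_n$ lie in different cells of $\Q_{n,j}^{W_{n-1}A_n}$, then $y_j(g)\ne y'_j(g)$ for some $g\in F_n\setminus A_n$.}
\end{equation}
Note that $z$ and $z'$ need not be equal here.

\smallskip
\emph{The extension.} Let $\Omega_\infty=\bigcap_n\Omega_n$, and let $Y$ be its projection to $X\times\{0,1\}^{\N\times G}$. This is a compact, metrizable, zero-dimensional $G$-space. By compactness it projects onto $X$.

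Take the odometric walk of $(F_n)$. The events $t_n\in A_n$ are independent, and each has probability $1/(2m+2)$. So almost every $t$ satisfies $t_n\in A_n$ for infinitely many $n$. Fix such a $t$.

Let $(x,y)$ and $(x',y')$ be distinct points of $Y$, with lifts $\omega,\omega'\in\Omega_\infty$. Choose $j$ such that they differ in the coordinate $x$ or in a floor below $j$. For all large $n$, the points $\omega$ and $\omega'$ lie in different cells of $\Q_{n,j}$.

Take such an $n$ with $t_n\in A_n$, and put $w=w_n(t)\in W_{n-1}A_n$. Then $w^{-1}\omega$ and $w^{-1}\omega'$ lie in different cells of $\Q_{n,j}^{W_{n-1}A_n}$. By \eqref{detect}, there is $g\in F_n\setminus A_n$ with
\[
y_j(gw^{-1})\ne y'_j(gw^{-1}).
\]
Let $t'=(e,\dots,e,g,t_{n+1},t_{n+2},\dots)$, with $g$ in the $n$th place. Since $g$ comes after $t_n$ in $F_n$, we have $t'=S^it$ for some $i>0$. By \eqref{path}, $\gamma_i(t)=gw^{-1}$. Therefore
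\[
(\gamma_i(t)y)_j(e)\ne(\gamma_i(t)y')_j(e).
\]
The index $n$ is the last place where $S^it$ and $t$ differ, so different values of $n$ give different times $i$. Hence one fixed coordinate separates the two orbits at infinitely many positive times, and the pair is not $t$-asymptotic.
\end{proof}

We can now state the characterization.

\begin{thm}\label{main}
Let $(X,G)$ be a topological action of a countably infinite group. The following conditions are equivalent:
\begin{enumerate}[a)]
\item $\hnv(X,G)=0$;
\item there are an injective stationary walk, an extension $(Y,G)$ and a stationary family $(Y_t)$ such that $Y_t$ contains no $t$-asymptotic pair for almost every $t$;
\item there are a transient stationary walk, an extension $(Y,G)$ and a stationary family $(Y_t)$ such that $Y_t$ contains no $t$-asymptotic pair for a set of $t$ of positive measure.
\end{enumerate}
Suppose in addition that $G$ is almost freely contracting, or that $G$ is contracting and $X$ is zero-dimensional. Then these conditions are also equivalent to:
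\begin{enumerate}[a)]
\setcounter{enumi}{3}
\item there are an injective stationary walk and a zero-dimensional extension $(Y,G)$ such that $Y$ contains no $t$-asymptotic pair for almost every $t$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{overpath} shows that a) implies b). Clearly b) implies c), and c) implies a) by Theorem~\ref{exist}. Condition d) implies b), with $Y_t=Y$. Under the additional hypothesis, a) implies d) by Theorem~\ref{allpairs}. If $X$ is not zero-dimensional, we first replace it by the extension from Theorem~\ref{zerodim}.
\end{proof}

\begin{rem}\label{open}
We have not proved that a) implies d) for nonamenable groups which are not contracting. Nor have we proved it for spaces of positive dimension when $G$ is contracting but not almost freely so. By Theorem~\ref{exist}, an extension as in d) must itself have naive entropy zero. So whatever structure organizes the storage must have naive entropy zero too. We do not know whether every group admits such a structure.
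\end{rem}

\begin{thebibliography}{DOWZ}
\bibitem[AD]{AD} C. Abbott and F. Dahmani, \emph{Property $P_{naive}$ for acylindrically hyperbolic groups}, Math. Z. 291 (2019), 555--568.
\bibitem[BGL]{BGL} S. Barbieri, F. Garc\'ia-Ramos and H. Li, \emph{Markovian properties of continuous group actions: algebraic actions, entropy and the homoclinic group}, arXiv:1911.00785.
\bibitem[BHR]{BHR} F. Blanchard, B. Host and S. Ruette, \emph{Asymptotic pairs in positive-entropy systems}, Ergodic Theory Dynam. Systems 22 (2002), 671--686.
\bibitem[BKS]{BKS} W. Bu\l atek, B. Kami\'nski and J. Szyma\'nski, \emph{On the asymptotic relation of topological amenable group actions}, Topol. Methods Nonlinear Anal. 47 (2016), 43--54.
\bibitem[Bu]{Bu} P. Burton, \emph{Naive entropy of dynamical systems}, Israel J. Math. 219 (2017), 637--659.
\bibitem[DFR]{DFR} T. Downarowicz, B. Frej and P.-P. Romagnoli, \emph{Shearer's inequality and infimum rule for Shannon entropy and topological entropy}, Contemp. Math. 669 (2016), 63--75.
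\bibitem[DL]{DL} T. Downarowicz and Y. Lacroix, \emph{Topological entropy zero and asymptotic pairs}, Israel J. Math. 189 (2012), 323--336.
\bibitem[DOWZ]{DOWZ} T. Downarowicz, P. Oprocha, M. Wi\c ecek and G. Zhang, \emph{Multiorders in amenable group actions}, Groups Geom. Dyn. 18 (2024), 25--65.
\bibitem[DW]{DW} T. Downarowicz and M. Wi\c ecek, \emph{Asymptotic pairs in topological actions of amenable groups}, arXiv:2303.12923.
\bibitem[GGKN]{GGKN} E. Gardella, S. Geffen, J. Kranz and P. Naryshkin, \emph{Classifiability of crossed products by nonamenable groups}, J. Reine Angew. Math. 797 (2023), 285--312.
\bibitem[GM]{GM} I. Ya. Goldsheid and G. A. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys 44 (1989), no.~5, 11--71.
\bibitem[HXY]{HXY} W. Huang, L. Xu and Y. Yi, \emph{Asymptotic pairs, stable sets and chaos in positive entropy systems}, J. Funct. Anal. 268 (2015), 824--846.
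\bibitem[JR]{JR} P. Jolissaint and G. Robertson, \emph{Simple purely infinite $C^*$-algebras and $n$-filling actions}, J. Funct. Anal. 175 (2000), 197--213.
\bibitem[Ki]{Ki} Y. Kifer, \emph{On the topological pressure for random bundle transformations}, Amer. Math. Soc. Transl. Ser. 2, vol. 202 (2001), 197--214.
\bibitem[LR]{LR} H. Li and Z. Rong, \emph{Combinatorial independence and naive entropy}, arXiv:1901.02657.
\bibitem[Lin]{Lin} E. Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. IH\'ES 89 (1999), 227--262.
\bibitem[Liu]{Liu} C. Liu, \emph{Li--Yorke chaos along any infinite sequence: relative mixing, sofic and Rokhlin entropy versus naive entropy}, arXiv:2607.20735.
\bibitem[Na]{Na} P. Naryshkin, \emph{URP, comparison, mean dimension, and sharp shift embeddability}, arXiv:2410.01757.
\bibitem[Zh]{Zh} G. Zhang, \emph{Relative entropy, asymptotic pairs and chaos}, J. London Math. Soc. (2) 73 (2006), 157--172.
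\end{thebibliography}
\end{document}
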